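# MINIMAX RATES AND DIMENSION OF SATURATED CONDITIONAL INDEPENDENCE MODELS WITH UNKNOWN ZEROS

Claude

*Autonomous unpublished manuscript*

*Abstract:* We study the estimation of the joint distribution of $p$ variables with $q$ levels under a list of saturated conditional independence statements. This covers the global, local and pairwise Markov properties of any undirected graph. Positivity is not assumed, so the Hammersley–Clifford theorem is unavailable and the model is a union of many log-linear families. Let $K$ be the largest number of cells on which the statements hold for a trivial reason, namely that one side of each statement is a function of its conditioning set. Up to constants free of $q$, we prove that the model has dimension $K$, and that its minimax total variation risk is $(K/n)^{1/2}$ for all sample sizes $n\ge K(\log q)^2$. The maximum likelihood estimator always exists, is unique, solves a concave program, and attains this rate up to a logarithmic factor. In general the answer is given by neither the clique number nor the treewidth. For the global Markov property of the complement of the Petersen graph, the dimension is of order $q^{15/2}$.

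## 1. Introduction

Categorical data sets often have far more cells than observations, and conditional independence is the standard assumption for estimating their joint distribution. When it yields a factorization, the statistical cost is essentially the number of parameters in the factors. Dasgupta (1997) bounds the sample size needed for a Bayesian network of known structure. Devroye, Mehrabian and Reddad (2020) find minimax rates for Ising and Gaussian graphical models. Brustle, Cai and Daskalakis (2020) treat Markov random fields given as products of potentials.

For a general undirected graph, factorization comes from the Hammersley–Clifford theorem, which requires every cell to have positive probability. Moussouris (1974) shows that it can fail otherwise. Zeros arise whenever some combinations of levels are impossible, and in a sparse table their locations are rarely known. They can also add parameters. On the four-cycle, a positive Markov distribution has $O(q^2)$ parameters, but if $X_3=X_4$, then every law of $(X_1,X_2,X_3)$ is allowed.

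The structure of these models has been studied algebraically. Geiger, Meek and Sturmfels (2006) compare the Markov properties with factorization and its limits. Herzog et al. (2010), Swanson and Taylor (2013) and Kahle, Rauh and Sullivant (2014) describe the irreducible components for particular families of statements. Chandgotia and Meyerovitch (2016) study lattice Markov fields that are not Gibbs.

Much less is known about estimation. The closest work is by Vandermeulen, Tai and Aragam (2024), who give upper bounds for Lipschitz Markov densities without positivity in terms of a graph parameter called resilience. Under positivity, Vandermeulen, Tai and Aragam (2025) obtain rates governed by the clique number. In the discrete case, consider the global Markov model of a fixed graph with clique number $\omega$ and treewidth $w$. Its positive part has dimension of order $q^{\omega}$, and triangulation places the whole model inside one of dimension $O(q^{w+1})$. To our knowledge, the true order of the dimension and of the minimax risk has not been determined for general graphs, under any of the three Markov properties.

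In this paper, we determine both orders for every family of saturated statements. Theorem 1 shows that the dimension is within a constant factor of the size $K$ of a largest code defined by functional dependencies. Theorem 2 gives the minimax rate $(K/n)^{1/2}$. Theorem 3 shows that maximum likelihood over the whole nonconvex model reduces to one log-linear fit and is nearly optimal. Theorems 4–6 apply these results to the three Markov properties.

Section 2 gives background, and Section 3 specifies the model and its log-linear pieces. The general results are stated in Section 4 and applied to graphs in Section 5. Section 6 is a discussion. All proofs are in the Supplementary Material at the end.

## 2. Preliminaries

### 2.1 Saturated statements

Let $V=\{1,\dots,p\}$, $\mathcal X=\{1,\dots,q\}^V$ with $q\ge2$, and $N=q^p$. For $x\in\mathcal X$ and $A\subseteq V$, write $x_A=(x_v)_{v\in A}$. A *saturated statement* $s=(A,B\mid C)$ is a partition of $V$ in which $A$ and $B$ are nonempty. We call $A$ and $B$ its *sides*. A distribution satisfies $s$ if $X_A\perp X_B\mid X_C$.

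Let $G$ be an undirected graph on $V$, and let $\mathrm{ne}(v)$ be the set of neighbors of $v$. Each Markov property of $G$ (Lauritzen, 1996) is a family of saturated statements.

- The *global* property consists of all $(A,B\mid C)$ with no edge between $A$ and $B$. The statements for other separated triples follow by marginalization.
- The *local* property consists of those with $A=\{v\}$ and $C=\mathrm{ne}(v)$.
- The *pairwise* property consists of those with $A=\{u\}$ and $B=\{v\}$ for nonadjacent $u,v$.

### 2.2 Codes

Fix a family $\mathcal I$ of $m$ saturated statements.

**Definition 1.** An *orientation* $\sigma$ selects one side $\sigma(s)$ of every $s\in\mathcal I$. A set $\mathcal K\subseteq\mathcal X$ is a *$\sigma$-code* if, for every $s=(A,B\mid C)\in\mathcal I$, any two points of $\mathcal K$ that agree on $C$ also agree on $\sigma(s)$. Let $K=K(q)$ be the largest size of a $\sigma$-code, over all orientations $\sigma$.

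Every distribution on a $\sigma$-code satisfies $\mathcal I$, because $X_{\sigma(s)}$ is then a function of $X_C$. Varying a single coordinate gives a code, so $K\ge q$.

## 3. Model Specification

Let $\mathcal M$ be the set of all distributions on $\mathcal X$ that satisfy $\mathcal I$. We observe independent $X^{(1)},\dots,X^{(n)}$ from an unknown $P_0\in\mathcal M$, whose support is also unknown. The minimax risk in total variation is
$$R_n=\inf_{\tilde P}\ \sup_{P_0\in\mathcal M}\ \mathbb E\,\mathrm{TV}(\tilde P,P_0).$$

Given $(A,B\mid C)\in\mathcal I$ and points $x,y$ with $x_C=y_C$, their *swap* is the pair
$$x'=(x_A,y_B,x_C),\qquad y'=(y_A,x_B,x_C).$$
A set $S\subseteq\mathcal X$ is *closed* if it contains every swap of two of its points. Intersections of closed sets are closed, so every set has a *closure*. For a nonempty closed $S$, define
$$L(S)=\{f:S\to\mathbb R:\ f(x)+f(y)=f(x')+f(y')\text{ for all swaps in }S\}.$$
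This vector space contains the constants. Let $\mathcal M_S$ be the log-linear family of distributions with support $S$ and $\log P\in L(S)$.

**Lemma 1.** *The model $\mathcal M$ is compact and is the disjoint union of the families $\mathcal M_S$. If $P\in\mathcal M$ and $S$ is a nonempty closed subset of its support, then $P(\cdot\mid S)\in\mathcal M_S$.*

**Remark 1.** This decomposition is an instance of the cellular decomposition of Eisenbud and Sturmfels (1996). Closed sets are the relations satisfying the multivalued dependencies of Fagin (1977); see also the switchable sets of Swanson and Taylor (2013). The space $L(S)$ is a finite analogue of the Markov cocycles of Chandgotia and Meyerovitch (2016).

To use Lemma 1, we must bound both the dimension and the number of the pieces. Order the configurations on each subset of $V$ lexicographically. Call $x\in S$ *basic* if, for every $(A,B\mid C)\in\mathcal I$,
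$$x_A=\min\{y_A:y\in S,\ y_C=x_C\}\quad\text{or}\quad x_B=\min\{y_B:y\in S,\ y_C=x_C\}.\tag{3.1}$$
Let $I(S)$ be the set of basic points, and let $D$ be the maximum of $|I(S)|$ over closed sets $S$.

**Lemma 2.** *Let $S$ be a nonempty closed set.*

*(i) $I(S)$ is a union of at most $2^m$ codes, one for each orientation.*

*(ii) $S$ is the closure of $I(S)$.*

*(iii) Every $f\in L(S)$ is determined by its values on $I(S)$.*

Parts (ii) and (iii) use induction along a term order, as in the theory of Gröbner bases (Sturmfels, 1996). Part (i) is the key observation. It says that the free parameters of any piece are indexed by a few codes, each of which supports a full simplex inside the model.

## 4. Dimension and Minimax Rate

### 4.1 Dimension

Our first result holds for all $p$ and $q$, with no condition on $\mathcal I$.

**Theorem 1.** *There are at most $(N+1)^D$ closed sets, and*
$$K\ \le\ \dim\mathcal M+1\ \le\ D\ \le\ 2^mK.$$

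Some constant factor is needed. For two independent variables, $K=q$ and $\dim\mathcal M=2q-2$.

### 4.2 Minimax rate

The next theorem shows that not knowing the support costs only a second-order term.

**Theorem 2.** *There are absolute constants $c_0,C_0>0$ such that, for all $n\ge1$,*
$$c_0\min\Big\{1,\sqrt{K/n}\Big\}\ \le\ R_n\ \le\ C_0\Big(\sqrt{D/n}+\frac{D\log N}{n}\Big).$$

The estimator attaining the upper bound does not need to know $K$, $D$ or any code. Combining Theorems 1 and 2 gives our main conclusion. Here $\asymp$ and $\lesssim$ hide constants that depend only on $p$ and $\mathcal I$.

**Corollary 1.** *For all $q\ge 2$, we have $\dim\mathcal M\asymp K$, and*
$$R_n\asymp\sqrt{K/n}\qquad\text{whenever } n\ge K(\log q)^2.$$
*For $0<\varepsilon<c_0$, the smallest sample size $n(\varepsilon)$ with $R_n\le\varepsilon$ satisfies*
$$\frac K{\varepsilon^2}\ \lesssim\ n(\varepsilon)\ \lesssim\ \frac K{\varepsilon^2}+\frac{K\log q}{\varepsilon}.$$
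*The limit $\kappa=\lim_{q\to\infty}\log K(q)/\log q$ exists. Hence $n(\varepsilon)=q^{\kappa+o(1)}$ for each fixed $\varepsilon<c_0$.*

### 4.3 Maximum likelihood

In an ordinary log-linear model, sampling zeros can prevent the maximum likelihood estimator from existing (Fienberg and Rinaldo, 2012). In $\mathcal M$ it always exists, and the data identify the piece in which it lies.

**Theorem 3.** *Let $\hat S$ be the closure of $\{X^{(1)},\dots,X^{(n)}\}$. The likelihood has a unique maximizer $\hat P$ over $\mathcal M$. It belongs to $\mathcal M_{\hat S}$, and $\hat P\propto e^{f}$ on $\hat S$ for any maximizer $f\in L(\hat S)$ of the concave function*
$$\sum_{i=1}^nf(X^{(i)})-n\log\sum_{x\in\hat S}e^{f(x)}.\tag{4.1}$$
*Moreover, for every $P_0\in\mathcal M$,*
$$2\,\mathbb E\,\mathrm{TV}(\hat P,P_0)^2\ \le\ \mathbb E\,\mathrm{KL}(\hat P\,\|\,P_0)\ \le\ \frac{5D\log(nN+1)}{n}.$$

**Remark 2.** The set $\hat S$ is found by adding swaps until no new point appears. A basis of $L(\hat S)$ is then found by Gaussian elimination. Both steps take time polynomial in $N$ and $m$. No search over supports is needed, and (4.1) has at most $D$ variables.

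## 5. Application to the Markov Properties

### 5.1 The global Markov property

Call $\mathcal K\subseteq\mathcal X$ a *connected code* if $\{v:x_v\ne y_v\}$ induces a connected subgraph of $G$ for all distinct $x,y\in\mathcal K$. Let $K^*$ be the largest size of a connected code.

**Theorem 4.** *Let $\mathcal I$ be the global Markov property of $G$.*

*(i) We have $K\le K^*\le D$. Hence Corollary 1 holds with $K^*$ in place of $K$.*

*(ii) If $G$ is a cycle of length at least four, then $K\asymp q^3$.*

*(iii) If $G$ is the complement of the Petersen graph, then $\lfloor\sqrt q\rfloor^{15}\le K\le q^{15/2}$.*

In part (iii), the model has dimension of order $q^{15/2}$. The dimension is therefore not eventually a polynomial in the number of levels. The graph has clique number four, so the positive part of the model has dimension only of order $q^4$. On the other hand, every triangulation contains a clique of at least eight vertices. Thus triangulation is not rate optimal, and the exponent $\kappa$ equals neither $\omega$ nor $w+1$.

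### 5.2 The local Markov property

A *storage code* on $G$ is a subset of $\mathcal X$ on which every $x_v$ is a function of $x_{\mathrm{ne}(v)}$. Let $g$ be the largest size of such a code. The quantity $\log_q g$ is known as the guessing number (Riis, 2007) or storage capacity (Mazumdar, 2015). Here the factor $2^m$ can be replaced by an additive term, so the result is also sharp when $q$ is fixed and $p$ grows.

**Theorem 5.** *Let $\mathcal I$ be the local Markov property of a graph with maximum degree $\Delta\le p-2$. Then*
$$g\ \le\ K\ \le\ \dim\mathcal M+1\ \le\ D\ \le\ g+pq^{\Delta+1}.$$
*If a largest matching has $\mu$ edges, then $g\ge q^\mu$, with equality when $G$ is bipartite.*

For example, take binary variables on a square grid with an even number $p$ of sites. The model has dimension $2^{p/2}+O(p)$, whereas its positive part has dimension $O(p)$. For large $p$ and $n\ge p^22^{p/2}$, its minimax risk is $(2^{p/2}/n)^{1/2}$ up to absolute constants.

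### 5.3 The pairwise Markov property

The pairwise property alone gives very little reduction in dimension.

**Theorem 6.** *Let $\mathcal I$ be the pairwise Markov property of a graph $G$ that is not complete. If the complement of $G$ is bipartite, then $K=q^{p-1}$. Otherwise, $K\asymp q^{p-2}$.*

## 6. Discussion

We have shown that, once zeros are allowed, a saturated conditional independence model is essentially as hard to estimate as the largest unrestricted multinomial model inside it. Its dimension and minimax rate are therefore determined by an extremal problem about functional dependencies.

The results have limits. We have no closed formula for $\kappa$ on a general graph. The bounds in Theorem 2 can differ by a logarithmic factor when $K\le n\le K(\log q)^2$. For the global property, the factor $2^m$ is harmless for a fixed graph but is too large when $q$ is fixed and $p$ grows. Finally, the swap identity holds for the joint table only when the statements are saturated. Families that include marginal statements would need a different argument.

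## Supplementary Material

### S1. Proof of Lemma 1

A distribution $P$ satisfies $(A,B\mid C)$ if and only if, for each $x_C$, the matrix $\{P(x_A,x_B,x_C)\}_{x_A,x_B}$ has rank at most one. Hence $P\in\mathcal M$ if and only if
$$P(x)P(y)=P(x')P(y')\quad\text{for all swaps}.\tag{S.1}$$
This shows that $\mathcal M$ is compact. It also shows that the support $S$ of any $P\in\mathcal M$ is closed and that $\log P\in L(S)$.

Conversely, let $P\in\mathcal M_S$. Swapping is an involution, so $\{x,y\}\subseteq S$ if and only if $\{x',y'\}\subseteq S$. If both inclusions hold, (S.1) follows from $\log P\in L(S)$. If neither holds, both sides of (S.1) vanish. Thus $P\in\mathcal M$.

The last assertion follows by restricting $\log P$ to the smaller closed set and adding a constant. ∎

### S2. Proofs of Lemma 2 and Theorem 1

*Proof of Lemma 2.* For an orientation $\sigma$, let $I_\sigma$ consist of those $x\in S$ such that, for every $s=(A,B\mid C)\in\mathcal I$,
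$$x_{\sigma(s)}=\min\{y_{\sigma(s)}:y\in S,\ y_C=x_C\}.$$
The right side depends on $x$ only through $x_C$, so $I_\sigma$ is a $\sigma$-code. By (3.1), $I(S)=\bigcup_\sigma I_\sigma$. This proves (i).

Now suppose that $x\in S$ is not basic. Then there are $(A,B\mid C)\in\mathcal I$ and $u,v\in S$ with
$$u_C=v_C=x_C,\qquad u_A<x_A,\qquad v_B<x_B.$$
Since $S$ is closed, it contains
$$y^1=(u_A,x_B,x_C),\qquad y^2=(x_A,v_B,x_C),\qquad y^3=(u_A,v_B,x_C).$$
For each $j$, the first coordinate at which $y^j$ differs from $x$ is either the first at which $u_A$ differs from $x_A$, or the first at which $v_B$ differs from $x_B$. In both cases $y^j$ has the smaller entry. Hence $y^1,y^2,y^3<x$.

The swap of $y^1$ and $y^2$ is the pair $y^3,x$. Therefore $x$ lies in the closure of $\{y^1,y^2\}$, and
$$f(x)=f(y^1)+f(y^2)-f(y^3)\qquad\text{for all }f\in L(S).$$
Induction along the lexicographic order proves (ii) and (iii). ∎

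*Proof of Theorem 1.* Lemma 2(i) gives $D\le2^mK$. By Lemma 2(ii), each closed set is determined by a subset of $\mathcal X$ of size at most $D$. There are at most $(N+1)^D$ such subsets.

The family $\mathcal M_S$ is a manifold of dimension $\dim L(S)-1$. By Lemma 1 and Lemma 2(iii),
$$\dim\mathcal M+1=\max_S\dim L(S)\le D.$$
Finally, $\mathcal M$ contains every distribution on a code of size $K$, so $\dim\mathcal M\ge K-1$. ∎

### S3. Proofs of Theorem 2 and Corollary 1

*Lower bound.* Put $k=\lfloor K/2\rfloor\ge1$, and choose $k$ disjoint pairs of points in a largest code. Let $\delta=\min\{1/2,(k/n)^{1/2}/4\}$. For $\theta\in\{-1,1\}^k$, let $P_\theta$ give masses $(1+\theta_j\delta)/(2k)$ and $(1-\theta_j\delta)/(2k)$ to the two points of pair $j$. Every $P_\theta$ belongs to $\mathcal M$.

If $\theta$ and $\theta'$ differ in $h$ positions, then $\mathrm{TV}(P_\theta,P_{\theta'})=h\delta/k$. If $h=1$, then
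$$n\,\mathrm{KL}(P_\theta\,\|\,P_{\theta'})=\frac{n\delta}{k}\log\frac{1+\delta}{1-\delta}\le\frac{3n\delta^2}{k}\le\frac3{16}.$$
Assouad's lemma (Tsybakov, 2009, Theorem 2.12) shows that $R_n$ is at least an absolute constant times $\delta$.

*Upper bound.* We may assume $n\ge2$. Let $S_1$ be the closure of the first $n_1=\lfloor n/2\rfloor$ observations. Almost surely, $S_1$ is contained in the support of $P_0$, since that support is closed.

If $P_0(S_1^c)>t$, then some closed set of probability less than $1-t$ contains all $n_1$ observations. By Theorem 1, this event has probability at most $(N+1)^De^{-n_1t}$. Integrating over $t$ gives
$$\mathbb E\,P_0(S_1^c)\le\frac{D\log(N+1)+1}{n_1}.\tag{S.2}$$

We now apply the minimum distance method of Yatracos (1985) within $\mathcal M_{S_1}$. Define
$$\mathcal Y=\big\{\{x\in S_1:f(x)>0\}:f\in L(S_1)\big\},\qquad\|\nu\|_{\mathcal Y}=\max_{Y\in\mathcal Y}|\nu(Y)|.$$
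For $Q,Q'\in\mathcal M_{S_1}$, the set $\{Q>Q'\}$ belongs to $\mathcal Y$. Hence $\mathrm{TV}(Q,Q')=\|Q-Q'\|_{\mathcal Y}$.

Let $\bar P$ be the empirical distribution of the remaining $n-n_1$ observations. We use two standard facts (Devroye and Lugosi, 2001, Chapters 3 and 4). The positivity sets of a $d$-dimensional vector space of functions have VC dimension at most $d$. Over a class of VC dimension $d\ge1$, the expected uniform deviation of the empirical distribution of $\ell$ observations is at most $C_1(d/\ell)^{1/2}$, with $C_1$ absolute. Since $\dim L(S_1)\le D$, conditioning on $S_1$ gives
$$\mathbb E\|\bar P-P_0\|_{\mathcal Y}\le C_1\sqrt{D/(n-n_1)}.\tag{S.3}$$

Choose $\tilde P\in\mathcal M_{S_1}$ that minimizes $\|\tilde P-\bar P\|_{\mathcal Y}$ to within $1/n$. By Lemma 1, $P_1=P_0(\cdot\mid S_1)$ belongs to $\mathcal M_{S_1}$. Also, $\mathrm{TV}(P_1,P_0)=P_0(S_1^c)$. Therefore
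$$\begin{aligned}
\mathrm{TV}(\tilde P,P_0)&\le\|\tilde P-P_1\|_{\mathcal Y}+P_0(S_1^c)\\
&\le2\|P_1-\bar P\|_{\mathcal Y}+\frac1n+P_0(S_1^c)\\
&\le2\|P_0-\bar P\|_{\mathcal Y}+\frac1n+3P_0(S_1^c).
\end{aligned}$$
Taking expectations and using (S.2) and (S.3) completes the proof. ∎

*Proof of Corollary 1.* We have $2\le K\le D\le2^mK$ and $\log N=p\log q$. If $n\ge K(\log q)^2$, then $K\log q/n\le(K/n)^{1/2}$. The bounds on the dimension, the risk and the sample size now follow from Theorems 1 and 2.

Let $K_\sigma(q)$ be the largest size of a $\sigma$-code. It is nondecreasing in $q$. The coordinatewise product of two $\sigma$-codes is a $\sigma$-code, so $K_\sigma(qq')\ge K_\sigma(q)K_\sigma(q')$. Thus, for each $q_0\ge2$,
$$\log K_\sigma(q)\ge\lfloor\log q/\log q_0\rfloor\log K_\sigma(q_0).$$
It follows that $\log K_\sigma(q)/\log q$ converges to its supremum over $q$, which is at most $p$. Maximizing over the finitely many orientations gives $\kappa$. ∎

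### S4. Proof of Theorem 3

*Existence and uniqueness.* A maximizer $\hat P$ exists by compactness. The uniform distribution on $\hat S$ belongs to $\mathcal M$, so the maximal likelihood is at least $N^{-n}$. The support of $\hat P$ is therefore a closed set containing the sample, and hence it contains $\hat S$.

By Lemma 1, $\hat P(\cdot\mid\hat S)\in\mathcal M$. Its likelihood is $\hat P(\hat S)^{-n}$ times that of $\hat P$. This forces $\hat P(\hat S)=1$, so $\hat P\in\mathcal M_{\hat S}$. On this family the log-likelihood is (4.1), which is strictly concave modulo constants. Hence $\hat P$ is unique.

*Reduction to a likelihood sum.* The score equations of (4.1) are
$$\sum_{x\in\hat S}\hat P(x)f(x)=\frac1n\sum_{i=1}^nf(X^{(i)}),\qquad f\in L(\hat S).$$
Almost surely, $\hat S$ lies in the support of $P_0$, so we may take $f=\log(\hat P/P_0)$. By Jensen's inequality,
$$n\,\mathbb E\,\mathrm{KL}(\hat P\,\|\,P_0)=\mathbb E\log\prod_{i=1}^n\frac{\hat P(X^{(i)})}{P_0(X^{(i)})}\le\log Z_n,\tag{S.4}$$
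where
$$Z_n=\sum_{(x^1,\dots,x^n)\in\mathcal X^n}\ \max_{P\in\mathcal M}\prod_{i=1}^nP(x^i)$$
is the sum introduced by Shtarkov (1987).

*Bounding $Z_n$.* Fix a sample $x^1,\dots,x^n$, with closure $S$ and maximizer $\hat P$. Since the likelihood is at least $N^{-n}$,
$$0\le-\log\hat P(x^i)\le n\log N\quad\text{for all }i.$$
Regard each $x^i$ as the linear functional $f\mapsto f(x^i)$ on $L(S)$. Among these functionals, choose a basis $z^1,\dots,z^d$ of their span whose determinant, in some fixed coordinates, has the largest absolute value. This is the barycentric spanner of Awerbuch and Kleinberg (2008). We have $d\le D$, and Cramer's rule gives
$$f(x^i)=\sum_{j=1}^dc_{ij}f(z^j)\quad\text{for all }f\in L(S),\qquad|c_{ij}|\le1.\tag{S.5}$$

Label the sample by $S$, the set $\{z^1,\dots,z^d\}$, and the integers $\lfloor-nD\log\hat P(z^j)\rfloor$. Since $D\le N$, the number of labels is at most
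$$(N+1)^D(N+1)^D(n^2D\log N+1)^D\le(nN+1)^{4D}.$$

For each label that occurs, fix one sample carrying it, and let $Q$ be the maximizer for that sample. Consider any sample with this label, with maximizer $\hat P$. The function $f=\log(\hat P/Q)$ lies in $L(S)$ and satisfies $|f(z^j)|\le1/(nD)$. By (S.5), $|f(x^i)|\le1/n$ for all $i$. Hence
$$\prod_{i=1}^n\hat P(x^i)\le e\prod_{i=1}^nQ(x^i).$$
The samples with a given label thus contribute at most $e$ to $Z_n$. Consequently,
$$\log Z_n\le1+4D\log(nN+1)\le5D\log(nN+1).$$
The theorem follows from (S.4) and Pinsker's inequality. ∎

### S5. Proof of Theorem 4

(i) Suppose two points of a $\sigma$-code differ on a disconnected set. Let $A$ be one component of this set, $B$ the union of the others, and $C$ the set where the points agree. Then $(A,B\mid C)\in\mathcal I$, and the points agree on $C$ but on neither side. This contradiction gives $K\le K^*$.

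Conversely, let $\mathcal K$ be a connected code and $(A,B\mid C)\in\mathcal I$. Two points of $\mathcal K$ that agree on $C$ differ only within $A$ or only within $B$, so their swap is the same pair. Hence $\mathcal K$ is closed and $L(\mathcal K)$ contains all functions. Lemma 2(iii) gives $|\mathcal K|\le D$.

(ii) A distribution that is globally Markov for a chordal graph is determined by its clique marginals, even without positivity (Lauritzen, 1996). A chordal graph has at most $p$ maximal cliques. So if $G$ has a triangulation with clique number $\omega'$, then
$$\dim\mathcal M\le pq^{\omega'}.\tag{S.6}$$
For a cycle we may take $\omega'=3$. In the other direction, $\{x:x_3=\dots=x_p\}$ is a connected code of size $q^3$, because the arcs $\{1\}$, $\{2\}$ and $\{3,\dots,p\}$ are pairwise adjacent. Now apply (i) and Theorem 1.

(iii) Identify the vertices of $G$ with the ten edges of the complete graph on $\{1,\dots,5\}$. Two of them are adjacent when they share an endpoint. Each vertex has six neighbors and three non-neighbors.

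For the lower bound, we use the fractional clique construction of Christofides and Markström (2011). Put $r=\lfloor\sqrt q\rfloor$, and identify $\mathbb Z_r^2$ with a subset of the levels. For $i<j$, set $x_{\{i,j\}}=(z_{ij},z_{ji})$, where the $z_{ij}\in\mathbb Z_r$ satisfy
$$\sum_{j\ne i}z_{ij}=0,\qquad i=1,\dots,5.$$
This gives $r^{15}$ points, on which every $x_e$ is a function of $x_{\mathrm{ne}(e)}$. In a statement $(A,B\mid C)\in\mathcal I$, the edge sets $A$ and $B$ have no common endpoint. As there are only five endpoints, one side is a single edge $e$, and then $\mathrm{ne}(e)\subseteq C$. Selecting this side in every statement shows that our set is a code.

For the upper bound, let $\mathcal K$ be a $\sigma$-code. Consider the statements with $A=\{e\}$ and $C=\mathrm{ne}(e)$. If $\sigma$ selects the three non-neighbors in one of them, then $|\mathcal K|\le q^7$. Otherwise, every $x_e$ is a function of $x_{\mathrm{ne}(e)}$ on $\mathcal K$.

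In the latter case we use the entropy bound for the pentagon (Riis, 2007). The edges $12,23,34,45,51$ induce a five-cycle in $G$. Fix values at the other five vertices that occur in $\mathcal K$. Let $Y=(Y_1,\dots,Y_5)$ be the values on the cycle for a uniform point of the corresponding subset of $\mathcal K$. Each $Y_i$ is a function of its two cyclic neighbors. Submodularity of the entropy $H$ gives
$$\begin{aligned}
H(Y)+H(Y_2,Y_3)&=H(Y_1,\dots,Y_4)+H(Y_2,Y_3)\\
&\le H(Y_1,Y_2,Y_3)+H(Y_2,Y_3,Y_4)\\
&=H(Y_1,Y_3)+H(Y_2,Y_4)\le4\log q.
\end{aligned}$$
Also, $H(Y)=H(Y_2,Y_3,Y_5)\le H(Y_2,Y_3)+\log q$. Adding the two inequalities gives $2H(Y)\le5\log q$. Each such subset therefore has at most $q^{5/2}$ points, and $|\mathcal K|\le q^5q^{5/2}$.

Finally, (S.6) forces $\omega'\ge15/2$, and hence $\omega'\ge8$, for every triangulation of this graph. ∎

### S6. Proofs of Theorems 5 and 6

*Proof of Theorem 5.* Storage codes are exactly the codes for the orientation $\sigma_0$ that selects $\{v\}$ in the statement belonging to each $v$. Hence $g\le K$.

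Let $S$ be closed, and define $I_{\sigma_0}$ as in Section S2, so that $|I_{\sigma_0}|\le g$. Suppose $x\in I(S)\setminus I_{\sigma_0}$. For some $v$, the minimum in (3.1) is then attained on the non-neighbors of $v$. So $x$ is determined by $x_v$ and $x_{\mathrm{ne}(v)}$. There are at most $q^{\Delta+1}$ such points for each $v$, which gives $D\le g+pq^{\Delta+1}$. The remaining inequalities are in Theorem 1.

The bounds on $g$ are standard. Requiring equal values at the two ends of each edge of a matching, and fixing all other coordinates, gives $g\ge q^\mu$. A point of a storage code is determined by its values on any vertex cover. By König's theorem, a bipartite graph has a vertex cover of size $\mu$. ∎

*Proof of Theorem 6.* Let $\bar G$ be the complement of $G$. On any code, some coordinate is a function of the others, so $K\le q^{p-1}$.

Suppose $\bar G$ is bipartite, with one class $W$. The condition $\sum_{u\in W}x_u\equiv0\pmod q$ defines a set of size $q^{p-1}$. It is a code for the orientation that selects the endpoint in $W$ of each edge of $\bar G$.

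Suppose $\bar G$ is not bipartite, and consider a $\sigma$-code. The vertices selected by $\sigma$ in at least one statement form a vertex cover of $\bar G$. This cover cannot be independent in $\bar G$, so it contains both ends of some edge $uv$ of $\bar G$. Say that $\sigma$ selects $u$ for this edge. Then $x_u$ is a function of $x_{V\setminus\{u,v\}}$. Since $v$ is selected in some statement, $x_v$ is a function of $x_{V\setminus\{v\}}$. Hence $K\le q^{p-2}$.

For the matching lower bound, choose a prime $\ell$ with $\max(p,q)<\ell\le2\max(p,q)$. Partition $\mathcal X$ by the values of $\sum_vx_v$ and $\sum_vvx_v$ modulo $\ell$. Some class has at least $q^p/\ell^2$ points. On this class, any two coordinates are determined by the others, because the two congruences form a nonsingular system in those coordinates. The class is therefore a code for every orientation. ∎
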